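\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\def\dC{{\mathbb C}} \def\dR{{\mathbb R}} \def\dT{{\mathbb T}} \def\dZ{{\mathbb Z}}
\def\cH{{\mathcal H}} \def\cL{{\mathcal L}} \def\cS{{\mathcal S}}
\def\sH{{\mathfrak H}}
\def\bR{{\mathbf R}} \def\bK{{\mathbf K}}
\def\supp{\operatorname{supp}}
\def\ran{\operatorname{ran}}
\def\dom{\operatorname{dom}}
\def\spn{\operatorname{span}}
\def\slope{\operatorname{slope}}
\def\mass{\operatorname{mass}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\f{\varphi}
\def\e{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

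\begin{document}
\title[Multipoint Pad\'e approximants and Nevanlinna-Pick problems]
{Convergence and divergence of multipoint Pad\'e approximants in Nevanlinna-Pick problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 41A21, 47A57; Secondary 30E05, 47B36, 34B20.}
\keywords{Multipoint Pad\'e approximants, Nevanlinna-Pick problem, linear pencil,
Weyl circles, canonical system.}

\begin{abstract}
Let $\f$ be the Cauchy transform of a probability measure $\sigma$ on $\dR$. Its multipoint diagonal
Pad\'e approximants for a sequence of nodes in $\dC_+$ are known to converge when the corresponding
Nevanlinna-Pick problem is determinate. We drop this hypothesis and find all limit points of the
approximants. They converge for every $\sigma$ iff the nodes are bounded or violate the Blaschke
condition, and for every sequence of nodes iff $\supp\sigma$ is bounded on at least one side. When either
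condition fails, any nonempty closed part of the limit circle occurs as the limit set. We also characterize
the functions that are recovered from every sequence of nodes staying away from $\dR$. Along the way we
show that self-adjointness of the operator $J^{-\frac12}HJ^{-\frac12}$ of the associated linear pencil is
neither necessary nor sufficient for determinacy, and we give the correct criterion.
\end{abstract}

\maketitle

\section{Introduction}

Much of the convergence theory of Pad\'e approximants to Cauchy transforms can be read off from a Jacobi
matrix. To recall it, let $\bR_0$ be the class of functions
\begin{equation}\label{cauchy}
\f(\lambda)=\int_{\dR}\frac{d\sigma(t)}{t-\lambda},
\end{equation}
where $\sigma$ is a probability measure. If all moments of $\sigma$ are finite, the diagonal Pad\'e
approximants at $\infty$ are the $m$-functions of the truncations of a Jacobi matrix. They converge to $\f$
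if the moment problem is determinate, that is, if the Jacobi operator is self-adjoint. If $\supp\sigma$ lies in
a half-line, they converge in any case, and the limit comes from the Friedrichs extension. For a general
indeterminate problem they may diverge (see~\cite{A},~\cite{Berg},~\cite{S98}).

Now let $Z=\{z_k\}_{k=0}^\infty$ be a sequence of distinct points of the upper half-plane $\dC_+$.
The $n$th \emph{multipoint diagonal Pad\'e approximant} $\pi_n$ is the rational function of type $[n-1/n]$
that interpolates $\f$ at $z_0,\bar z_0,\dots,z_{n-1},\bar z_{n-1}$. The moment problem is replaced by the
\emph{Nevanlinna-Pick problem}
\begin{equation}\label{NP}
f(z_k)=\f(z_k),\quad k\in\dZ_+,
\end{equation}
which is called \emph{determinate} if $f=\f$ is its only solution in $\bR_0$. This is always so unless the nodes
satisfy the Blaschke condition
\begin{equation}\label{Bl}
\sum_{k=0}^\infty\frac{\Im z_k}{1+|z_k|^2}<\infty.
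\end{equation}
The Jacobi matrix is replaced by a tridiagonal pencil $H-\lambda J$~\cite{DZ09},~\cite{BDZh}.
Derevyagin~\cite{D10} attached to this pencil a symmetric operator $J^{-\frac12}HJ^{-\frac12}$ and stated two
main theorems: \eqref{NP} is determinate iff this operator is self-adjoint \cite[Theorem~7.6]{D10}, and in the
determinate case $\pi_n\to\f$ \cite[Theorem~8.2]{D10}.

The other convergence theorems known to us for such approximants also give sufficient conditions. The
nodes are kept away from a compact support~\cite{GL}, or a Blaschke sum is assumed to
diverge~\cite{BKLO},~\cite{DM26}, or, for Stieltjes functions, a Carleman type or determinacy condition is
imposed~\cite{Lo},~\cite{BM}. The solutions of indeterminate problems have been studied since Denjoy and
Nevanlinna~\cite{Den},~\cite{Nev} (see also~\cite{Bul},~\cite{Garnett} and the recent paper~\cite{Dyu}), but their
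description does not say which solutions the approximants select. This leads to the following question.

\medskip
\noindent{\bf Convergence problem.} For which $\f$ and $Z$ does $\{\pi_n\}$ converge, and what are its limit points?
\medskip

Our answer has four parts.
\begin{enumerate}
\item[1)] For every pair $(\f,Z)$ we find the limit points and a necessary and sufficient condition for
convergence (Theorem~\ref{main}). This contains \cite[Theorem~8.2]{D10}. It also corrects
\cite[Theorem~7.6]{D10}, which fails in both directions (Example~\ref{ex}).
\item[2)] For fixed $Z$, the approximants converge for every $\f\in\bR_0$ iff $Z$ is bounded or violates~\eqref{Bl}.
These are also exactly the sequences for which the converse of \cite[Theorem~8.2]{D10} holds (Theorem~\ref{nodes}).
\item[3)] For fixed $\f$, the approximants converge for every $Z$ iff $\supp\sigma$ is bounded above or below
(Theorem~\ref{measures}).
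\item[4)] We have $\pi_n\to\f$ for every $Z$ with $\inf\Im z_k>0$ iff an indivisible interval starts at every point
of the canonical system of $\f$ (Theorem~\ref{recover}). This is strictly weaker than determinacy of the moment
problem, and hence than Carleman's condition.
\end{enumerate}
In 2) and 3) we prove more than divergence: when the condition fails, every nonempty closed subset of the
limit circle is a limit set. Triangular tables and real nodes, which some of the cited papers allow, are not
considered here.

{\bf Throughout, $\supp\sigma$ is infinite, and convergence of functions means locally uniform convergence in
$\dC\setminus\dR$.} We use $i$ as a base point and assume that $i\notin Z$, which can be arranged by a real
translation. We write $\br z=(1+|z|^2)^{1/2}$, and $\dT$ is the unit circle.

The paper is organized as follows. Section~2 sets up the step-by-step process and the pencil. In Section~3 we
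compute how one step moves the approximant along the Weyl circles. Section~4 gives a functional model of
$J^{-\frac12}HJ^{-\frac12}$. Results 1)--4) are proved in Sections~5--8, respectively.

\section{The step-by-step process and the linear pencil}

Let $\bR$ be the class of holomorphic functions in $\dC_+$ with nonnegative imaginary part, extended to $\dC_-$
by symmetry, and let $\overline\bR=\bR\cup\{\infty\}$. Each $\psi\in\bR$ has the form
\begin{equation}\label{Nevrep}
\psi(\lambda)=c+\slope(\psi)\,\lambda+\int_\dR\Bigl(\frac1{t-\lambda}-\frac t{1+t^2}\Bigr)d\mu(t),
\quad \slope(\psi)=\lim_{y\to\infty}\frac{\psi(iy)}{iy}.
\end{equation}
We put $\slope(\infty)=\infty$. Let $\bR_{\le}$ be the class of Cauchy transforms $f$ of positive measures of total
mass $\mass(f)\le1$. This class is compact, and $\mass$ is lower semicontinuous on it. The formula
\begin{equation}\label{fpsi}
f=-\frac1{\lambda+\psi}
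\end{equation}
is a bijection of $\overline\bR$ onto $\bR_\le$, and $\mass(f)=1/(1+\slope\psi)$.

For $z\in\dC_+$, $a\in\dR$ and $b>0$, consider the transformation
\begin{equation}\label{step}
\tau\mapsto\psi=b^2\lambda-a-\frac{b^2(\lambda-z)(\lambda-\bar z)}{\lambda+\tau}.
\end{equation}
With $\omega=b^2z-a$, it can be rewritten as
\begin{equation}\label{schwarz}
\frac{\psi-\omega}{\psi-\bar\omega}=\frac{\lambda-z}{\lambda-\bar z}\cdot\frac{\tau+\bar z}{\tau+z}.
\end{equation}
By the Schwarz lemma, \eqref{step} is a bijection of $\overline\bR$ onto $\{\psi\in\bR:\psi(z)=\omega\}$.
Moreover, $\psi$ is a real rational function iff $\tau$ is (we count $\infty$ as such, of degree $0$), and then
$\deg\psi=\deg\tau+1$.

Given $\f\in\bR_0$, we define $\psi_0=-1/\f-\lambda$ and then, successively, numbers $a_k\in\dR$, $b_k>0$ and functions
$\psi_{k+1}\in\bR$ by
\begin{equation}\label{alg}
\psi_k(z_k)=b_k^2z_k-a_k,\qquad
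\psi_k=b_k^2\lambda-a_k-\frac{b_k^2(\lambda-z_k)(\lambda-\bar z_k)}{\lambda+\psi_{k+1}}.
\end{equation}
The process never stops, because $\supp\sigma$ is infinite. It is the algorithm of~\cite{DZ09} and
\cite[Section~2]{D10}, written for $\psi_k=-1/\f_k-\lambda$. The pencil $H-\lambda J$ consists of the Hermitian
tridiagonal matrices with entries
\[
H_{kk}=a_k,\quad H_{k,k+1}=z_kb_k,\qquad J_{kk}=1+b_k^2,\quad J_{k,k+1}=b_k .
\]

We shall also need to start from arbitrary numbers $a_k\in\dR$ and $b_k>0$. In either situation, let
$M_n(\lambda,\tau)$ be the result of applying to $\tau$ the steps~\eqref{step} with indices $n-1,\dots,0$ and then
the map~\eqref{fpsi}. Put
\[
\pi_n=M_n(\cdot,\infty),\qquad \cS_n=\{M_n(\cdot,\tau(\cdot)):\tau\in\overline\bR\},\qquad \cS=\bigcap_n\cS_n .
\]
Then $\cS_n$ consists of the functions in $\bR_\le$ that agree with $\pi_n$ at $z_0,\dots,z_{n-1}$. These sets are
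compact and decreasing. If the parameters come from $\f$, then $\pi_n$ is the Pad\'e approximant, and $\cS$ is the set
of all solutions of~\eqref{NP} in $\bR_\le$. {\bf From now on, a solution means an element of $\cS$.}

Let $H_n$ and $J_n$ be the upper left $n\times n$ blocks of $H$ and $J$, and let $e_0,e_1,\dots$ be the standard basis.
The matrix $J_n$ is positive definite, and the usual expansion of a tridiagonal determinant gives
(see \cite[Section~4]{D10})
\begin{equation}\label{mfun}
\pi_n(\lambda)=\bigl((H_n-\lambda J_n)^{-1}e_0,e_0\bigr).
\end{equation}
The denominators $P_n(\lambda)=\det(\lambda J_n-H_n)$ satisfy $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
P_{n+1}=\bigl((1+b_n^2)\lambda-a_n\bigr)P_n-b_{n-1}^2(\lambda-z_{n-1})(\lambda-\bar z_{n-1})P_{n-1}.
\end{equation}

The following numbers control the loss of mass in the limit:
\[
\Lambda_n=1+\sum_{k=0}^{n-1}\frac1{(b_0\cdots b_k)^2},\qquad \Lambda=\lim_{n\to\infty}\Lambda_n\le\infty,
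\qquad \kappa=1-\frac1\Lambda .
\]

\begin{proposition}\label{massprop}
We have $\mass(\pi_n)=1-1/\Lambda_n$. Every solution has mass at least $\kappa$, and every limit point of $\{\pi_n\}$
is a solution of mass exactly $\kappa$. If $\Lambda=\infty$, then every solution is an $\bR_0$-function whose measure has
infinite support and whose parameters in~\eqref{alg} are the given $a_k$, $b_k$.
\end{proposition}
\begin{proof}
In~\eqref{step} we have $1/\slope\psi=b^{-2}(1+1/\slope\tau)$. By induction, $f=M_n(\cdot,\tau)$ satisfies
\begin{equation}\label{massf}
\frac1{1-\mass(f)}=\Lambda_n+\frac1{(b_0\cdots b_{n-1})^2\slope\tau}.
\end{equation}
This gives the mass of $\pi_n$ and the lower bound. A limit point of $\{\pi_n\}$ lies in every $\cS_n$, and its mass is at
most $\kappa$ by semicontinuity. Finally, a solution admits infinitely many steps~\eqref{alg} with the given
parameters, so it is not a real rational function.
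\end{proof}

Passing from $\bR_0$ to $\bR_\le$ does not affect determinacy.

\begin{proposition}\label{twonotions}
The problem~\eqref{NP} is determinate iff $\cS=\{\f\}$.
\end{proposition}
\begin{proof}
Suppose that $-1/(\lambda+\psi)$ is a solution outside $\bR_0$. Then $0<\slope\psi<\infty$, while $\slope\psi_0=0$.
The function $\tilde\psi=2(1/\psi_0+1/\psi)^{-1}$ belongs to $\bR$, agrees with $\psi_0$ on $Z$, and differs from $\psi_0$.
Since $\lambda/\tilde\psi=\frac12(\lambda/\psi_0+\lambda/\psi)\to\infty$ along the imaginary axis, its slope is $0$.
Thus $-1/(\lambda+\tilde\psi)$ is a second solution in $\bR_0$.
\end{proof}

\section{The Weyl circles}

Let $\lambda_0\in\dC_+\setminus Z$. The set $\bK_n(\lambda_0)=\{f(\lambda_0):f\in\cS_n\}$ is the image of the closed upper
half-plane under the M\"obius map $M_n(\lambda_0,\cdot)$. So it is a closed disc, and $\pi_n(\lambda_0)$ lies on its boundary.
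The discs decrease, and by compactness their intersection is $\bK(\lambda_0)=\{f(\lambda_0):f\in\cS\}$. In particular,
\begin{equation}\label{bdry}
\text{no limit point of $\{\pi_n(\lambda_0)\}$ is interior to $\bK(\lambda_0)$.}
\end{equation}
The next lemma belongs to Nevanlinna's theory. We include a proof by the standard perturbation argument
(cf.~\cite[Chapter~IV]{Garnett}).

\begin{lemma}\label{interior}
If $f_1\ne f_2$ are solutions, then $\bK(\lambda_0)$ has interior points. If also $f_1(\lambda_0)=f_2(\lambda_0)$, then this
value is an interior point.
\end{lemma}
\begin{proof}
The map~\eqref{fpsi} and the substitution $F=(\psi-i)/(\psi+i)$ identify $\bR_\le$ with the unit ball of $H^\infty(\dC_+)$.
Let $F_1$, $F_2$ correspond to $f_1$, $f_2$. Divide $F_1-F_2$ by a power of $(\lambda-\lambda_0)/(\lambda-\bar\lambda_0)$ to get a
bounded function $\Theta$ with $\Theta(\lambda_0)\ne0$. Almost everywhere on $\dR$ we have
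$|F_1+F_2|/2\le(1-|\Theta|^2/4)^{1/2}\le1-|\Theta|^2/8$, and $\Theta$ vanishes on $Z$. Hence $(F_1+F_2)/2+c\,\Theta^2/8$
corresponds to a solution whenever $|c|\le1$. Its values at $\lambda_0$ fill a disc centered at $(F_1+F_2)(\lambda_0)/2$.
\end{proof}

Now take $\lambda_0=i$ and put $w_n=(i-z_n)(i-\bar z_n)$. Composing with~\eqref{step}, we find by induction that
\[
M_n(i,\tau)=\pi_n(i)+\frac{C_n}{\tau+\gamma_n},
\]
where $C_0=-1$, $\gamma_0=i$ and, with $D_n=\gamma_n+ib_n^2-a_n$,
\begin{equation}\label{Crec}
\pi_{n+1}(i)=\pi_n(i)+\frac{C_n}{D_n},\qquad C_{n+1}=\frac{C_nb_n^2w_n}{D_n^2},\qquad
\gamma_{n+1}=i-\frac{b_n^2w_n}{D_n}.
\end{equation}
The number $s_n=\Im\gamma_n$ is positive, since $\bK_n(i)$ is bounded. The disc $\bK_n(i)$ has center
$c_n=\pi_n(i)+C_n/(2is_n)$ and radius $R_n=|C_n|/(2s_n)$. Thus
\begin{equation}\label{phase}
\pi_n(i)=c_n+R_n\zeta_n,\qquad \zeta_n=\frac{iC_n}{|C_n|}\in\dT .
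\end{equation}
We call $\zeta_n$ the \emph{phase} of $\pi_n$. Comparing~\eqref{Crec} with~\eqref{rec} gives $D_n=P_{n+1}(i)/P_n(i)$, so that
\begin{equation}\label{phaseexpl}
\arg\zeta_n=-\frac\pi2+\sum_{k=0}^{n-1}\arg\bigl((i-z_k)(i-\bar z_k)\bigr)-2\arg P_n(i)\pmod{2\pi}.
\end{equation}

It is convenient to normalize the parameters of the $n$th step by setting
\[
\beta_n=\frac{b_n^2}{s_n},\qquad \alpha_n=\frac{a_n-\Re\gamma_n}{s_n},\qquad d_n=\frac{D_n}{s_n}=-\alpha_n+i(1+\beta_n).
\]
Since $\gamma_n$ depends only on the previous steps, we may prescribe $\alpha_n\in\dR$ and $\beta_n>0$ instead of $a_n$ and $b_n$.
If the parameters come from $\f$, then
\begin{equation}\label{chi}
\chi_n(z_n)=\beta_nz_n-\alpha_n,\quad\text{where}\quad \chi_n=\frac{\psi_n+\Re\gamma_n}{s_n},
\end{equation}
and the function $\chi_n$ depends only on $\f$ and $z_0,\dots,z_{n-1}$. Finally, put
\[
\delta_n=\frac{\Im z_n}{\br{z_n}^2},\qquad
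\e_n=\frac{1+|\beta_nz_n-\alpha_n|^2}{\beta_n\br{z_n}^2},\qquad u_n=s_n(b_0\cdots b_{n-1})^2 .
\]
Note that $2\delta_n<1$ and $2\delta_n\le\e_n$.

\begin{proposition}\label{onestep}
For every $n\in\dZ_+$,
\begin{gather}
\frac{R_{n+1}}{R_n}=\frac{\sqrt{1-4\delta_n^2}}{1+\e_n},\label{radius}\\
|\zeta_{n+1}-\zeta_n|\le\frac2{|d_n|}+4\e_n,\qquad
\Bigl|\zeta_{n+1}-\zeta_n\frac{\alpha_n+i}{\alpha_n-i}\Bigr|\le2\beta_n+4\e_n,\label{move}\\
\Lambda_{n+1}-\Lambda_n=\frac1{\beta_nu_n},\qquad
\frac{u_{n+1}}{u_n}=(1+\e_n)\frac{\beta_n^2\br{z_n}^2}{|d_n|^2}.\label{urec}
\end{gather}
\end{proposition}
\begin{proof}
Since $w_n=|z_n|^2-1-2i\Re z_n$, the last formula in~\eqref{Crec} yields
\[
|d_n|^2s_{n+1}=|d_n|^2-\beta_n\Im(w_n\bar d_n)=1+|\beta_nz_n-\alpha_n|^2+\beta_n\br{z_n}^2
=\beta_n\br{z_n}^2(1+\e_n).
\]
Now \eqref{urec} follows from $u_{n+1}/u_n=\beta_ns_{n+1}$. Formula~\eqref{radius} follows from
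$R_{n+1}/R_n=\beta_n|w_n|/(|d_n|^2s_{n+1})$ and $|w_n|^2=\br{z_n}^4-4(\Im z_n)^2$. In particular,
\begin{equation}\label{shrink}
1-R_{n+1}/R_n\le4\delta_n^2+\e_n\le2\e_n .
\end{equation}
Next, $C_n=-2is_nR_n\zeta_n$, so \eqref{Crec} and~\eqref{phase} give
\[
c_{n+1}+R_{n+1}\zeta_{n+1}=c_n+R_n\zeta_n(1-2i/d_n).
\]
The discs are nested, so $|c_{n+1}-c_n|\le R_n-R_{n+1}$. Hence $|\zeta_{n+1}-\zeta_n(1-2i/d_n)|\le4\e_n$ by~\eqref{shrink}.
Both estimates~\eqref{move} follow, because
\[
\Bigl|1-\frac{2i}{d_n}-\frac{\alpha_n+i}{\alpha_n-i}\Bigr|=\frac{2\beta_n}{|d_n|\,|\alpha_n-i|}\le2\beta_n.\qedhere
\]
\end{proof}

Let $c_\infty=\lim c_n$ and $R_\infty=\lim R_n$. If $R_\infty>0$, then by Lemma~\ref{interior} each $\zeta\in\dT$ determines
exactly one solution $\f_\zeta$ with $\f_\zeta(i)=c_\infty+R_\infty\zeta$. These are the \emph{extremal solutions}.

\begin{corollary}\label{denjoy}
The problem~\eqref{NP} is indeterminate iff $\sum\e_n<\infty$. In this case the limit points of $\{\pi_n\}$ are exactly
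the functions $\f_\zeta$ for which $\zeta$ is a limit point of $\{\zeta_n\}$.
\end{corollary}
\begin{proof}
By Proposition~\ref{twonotions} and Lemma~\ref{interior}, indeterminacy means that $R_\infty>0$. By~\eqref{radius}
and~\eqref{shrink}, this is equivalent to $\sum\e_n<\infty$. The second statement follows from~\eqref{phase} and the
compactness of $\bR_\le$.
\end{proof}

\begin{remark}
The first statement is a form of Denjoy's criterion~\cite{Den},~\cite{Nev}. What we need in addition is~\eqref{move}.
It shows that one step can turn the phase through a large angle while hardly shrinking the disc.
\end{remark}

\section{The underlying symmetric operator}

By \cite[Sections~3 and~6]{D10}, $J$ is a positive self-adjoint operator in $\ell^2$ with $e_k\in\dom J^{-\frac12}$, and
the vectors $J^{\frac12}x$ with finitely supported $x$ are dense. The operator $J^{-\frac12}HJ^{-\frac12}$ is the closure of
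the map $J^{\frac12}x\mapsto J^{-\frac12}Hx$ on these vectors. We shall work with a model of it in $L^2(\sigma)$. Put
\[
r_k(t)=\frac1{t-\bar z_k},\quad \cL_n=\spn\{r_0,\dots,r_{n-1}\},\quad \cL=\bigcup_n\cL_n,\quad \cL^+=\dC+\cL .
\]
Let $\sH$ be the closure of $\cL$ in $L^2(\sigma)$, let $\Pi$ be the orthogonal projection onto $\sH$, and let $g=\Pi1$.
Denote by $T$ the closure of the symmetric operator $p\mapsto\Pi(tp)$, $p\in\cL$, in $\sH$.

\begin{proposition}\label{model}
There is a linear bijection $V$ from the finitely supported sequences onto $\cL$ that maps $\spn\{e_0,\dots,e_{n-1}\}$ onto
$\cL_n$ and satisfies
\begin{equation}\label{forms}
(Vx,Vy)=(Jx,y),\qquad (tVx,Vy)=(Hx,y),\qquad (1,Vy)=(e_0,y).
\end{equation}
Consequently, $J^{\frac12}x\mapsto Vx$ extends to a unitary map that carries $J^{-\frac12}HJ^{-\frac12}$ to $T$ and
$J^{-\frac12}e_0$ to $g$. Moreover, $\|g\|^2=\kappa$.
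\end{proposition}
\begin{proof}
Let $x_j$ be the vector $(H_{j+1}-\bar z_jJ_{j+1})^{-1}e_0$, extended by zeros. The entry $(j+1,j)$ of $H-\bar z_jJ$
vanishes, so $(H-\bar z_jJ)x_j=e_0$, as observed in \cite[Lemma~7.2]{D10}. By~\eqref{mfun}, $(x_j,e_0)=\f(\bar z_j)$. Therefore
\[
(Hx_j,x_k)-\bar z_j(Jx_j,x_k)=\f(z_k),\qquad (Hx_j,x_k)-z_k(Jx_j,x_k)=\f(\bar z_j).
\]
Solving these equations gives $(Jx_j,x_k)=(r_j,r_k)$ and $(Hx_j,x_k)=(tr_j,r_k)$. Also $(e_0,x_k)=(1,r_k)$. The $r_j$ are
linearly independent, hence so are the $x_j$, and we set $Vx_j=r_j$. By~\eqref{forms}, the projection of $1$ onto $\cL_n$ is
$VJ_n^{-1}e_0$. Its squared norm is $(J_n^{-1}e_0,e_0)=\mass(\pi_n)$, which tends to $\kappa$.
\end{proof}

Thus $\Lambda=\infty$ iff $1\in\sH$, and in this case $T$ is a restriction of the multiplication by $t$.

Let $\lambda\notin\dR\cup Z\cup\bar Z$. Then $(t-\lambda)\cL=\{p\in\cL^+:p(\lambda)=0\}$. So a vector $h\in\sH$ is orthogonal
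to $\ran(T-\lambda)$ iff
\begin{equation}\label{defect}
(p,h)=p(\lambda)(1,h),\quad p\in\cL^+ .
\end{equation}
In particular, $(1,h)\ne0$ for every such $h\ne0$, and both deficiency indices of $T$ are at most $1$.

\begin{proposition}\label{stenger}
If $\Lambda<\infty$, then $T$ is self-adjoint.
\end{proposition}
\begin{proof}
The vector $v=1-g$ is nonzero and orthogonal to $\sH$. Choose $p_j\in\cL^+$ with $p_j\to v$. Suppose that $h\in\sH\setminus\{0\}$
satisfies~\eqref{defect}. Then $p_j(\lambda)\to0$, because $(v,h)=0$. Hence the functions $(p_j-p_j(\lambda))/(t-\lambda)\in\cL$
converge to $v/(t-\lambda)$, which therefore lies in $\sH$. It follows that $\int|v|^2(t-\lambda)^{-1}d\sigma=0$. This is impossible,
since the integral has nonzero imaginary part.
\end{proof}

This is a variant of Stenger's theorem on compressions to subspaces of finite codimension~\cite{Sten}.
The next two propositions adapt arguments of \cite[Section~2]{S98} and \cite[Section~7]{D10}.
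Recall that $T$ is \emph{maximal symmetric} if at least one of its deficiency indices is zero.

\begin{proposition}\label{minimal}
If $T$ is maximal symmetric, then there is exactly one solution of mass $\kappa$. It equals $((T-\lambda)^{-1}g,g)$ in any
half-plane where $\ran(T-\lambda)=\sH$, and $\pi_n$ converges to it.
\end{proposition}
\begin{proof}
Let $f$ be a solution of mass $\kappa$, with measure $\rho$. The Gram matrix of $1,r_0,r_1,\dots$ in $L^2(\rho)$ is determined by
$\kappa$ and the values $\f(z_k)$. So it equals the Gram matrix of $g,r_0,r_1,\dots$ in $\sH$. Choose $p_j\in\cL$ with
$(T-\lambda)p_j\to g$. Then
\[
\|1-(t-\lambda)p_j\|_{L^2(\rho)}=\|g-(T-\lambda)p_j\|\to0 .
\]
Hence $p_j\to1/(t-\lambda)$ in $L^2(\rho)$, and $f(\lambda)=\lim\int p_j\,d\rho=\lim(p_j,g)=((T-\lambda)^{-1}g,g)$.
Existence and convergence now follow from Proposition~\ref{massprop}.
\end{proof}

\begin{proposition}\label{oneone}
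If $T$ has deficiency indices $(1,1)$, then~\eqref{NP} is indeterminate.
\end{proposition}
\begin{proof}
By Proposition~\ref{stenger}, $g=1$. Let $T_1\ne T_2$ be self-adjoint extensions of $T$ in $\sH$. Since $(T_j-\bar z_k)r_k=1$, both
functions $((T_j-\lambda)^{-1}1,1)$ are solutions in $\bR_0$. Let $\lambda\notin\dR\cup Z\cup\bar Z$. The difference of the two
resolvents at $\lambda$ has the form $(\cdot,h)h'$, with nonzero vectors $h\perp\ran(T-\lambda)$ and $h'\perp\ran(T-\bar\lambda)$.
By~\eqref{defect}, $(1,h)(h',1)\ne0$. So the two solutions differ.
\end{proof}

\section{Uniqueness and convergence}

We can now describe the approximants for an arbitrary pair $(\f,Z)$.

\begin{theorem}\label{main}
Exactly one of the following cases occurs.
\begin{enumerate}
\item[(I)] $\Lambda=\infty$ and $T$ is maximal symmetric. Then~\eqref{NP} is determinate and $\pi_n\to\f$.
\item[(II)] $\Lambda<\infty$. Then $T$ is self-adjoint and~\eqref{NP} is indeterminate. The approximants converge to
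\[
\bigl((J^{-\frac12}HJ^{-\frac12}-\lambda)^{-1}J^{-\frac12}e_0,J^{-\frac12}e_0\bigr),
\]
which is the unique solution of least mass. This mass is $1-1/\Lambda<1$, so the limit is not $\f$.
\item[(III)] $\Lambda=\infty$ and $T$ has deficiency indices $(1,1)$. Then~\eqref{NP} is indeterminate. The limit points of
$\{\pi_n\}$ are the extremal solutions $\f_\zeta\in\bR_0$, where $\zeta$ runs over the limit points of the
phases~\eqref{phaseexpl}.
\end{enumerate}
In particular, \eqref{NP} is determinate iff $J^{-\frac12}HJ^{-\frac12}$ is maximal symmetric and
$\sum_k(b_0\cdots b_k)^{-2}=\infty$. The approximants converge iff either~\eqref{NP} is determinate or $\{\zeta_n\}$ converges.
\end{theorem}
\begin{proof}
The cases are exhaustive, since the deficiency indices are at most $1$. If $\Lambda=\infty$, all solutions have mass $\kappa=1$.
So (I) follows from Proposition~\ref{minimal}, and (III) from Proposition~\ref{oneone} and Corollary~\ref{denjoy}.
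Case (II) follows from Propositions~\ref{stenger}, \ref{minimal}, \ref{massprop}, \ref{model} and~\ref{twonotions}.
The last assertion follows from (I) and Corollary~\ref{denjoy}.
\end{proof}

In case (I) the operator need not be self-adjoint. The exceptions can be listed completely. Below, $\sigma'$ is the density
of the absolutely continuous part of $\sigma$.

\begin{proposition}\label{unequal}
The deficiency indices of $T$ are unequal iff $Z$ violates~\eqref{Bl} and
\begin{equation}\label{szego}
\int_\dR\frac{\log\sigma'(t)}{1+t^2}\,dt>-\infty .
\end{equation}
\end{proposition}
\begin{proof}
Put $B_n(\lambda)=\prod_{k<n}(\lambda-z_k)/(\lambda-\bar z_k)$, and let $\lambda\notin\dR\cup Z\cup\bar Z$.

Suppose that~\eqref{Bl} holds and $\ran(T-\lambda)\ne\sH$. Then $\cL^+\subset\sH$ by Proposition~\ref{stenger}, and evaluation at $\lambda$
is bounded on $\cL^+$ by~\eqref{defect}. The map $p\mapsto B_n\bar p$, with the conjugation taken on $\dR$, preserves $\dC+\cL_n$ and
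the norm. The value of $B_n\bar p$ at $\lambda$ has modulus $|B_n(\lambda)|\,|p(\bar\lambda)|$, and $\inf_n|B_n(\lambda)|>0$.
So evaluation at $\bar\lambda$ is bounded too, and $\ran(T-\bar\lambda)\ne\sH$. Thus the indices are equal.

Suppose that~\eqref{Bl} fails. Then the problem is determinate, so $1\in\sH$. We have $B_n\in\cL^+$, $\|B_n\|=1$, and
$|B_n(\lambda)|\to\infty$ for $\lambda\in\dC_-\setminus\bar Z$. By~\eqref{defect}, $\ran(T-\lambda)=\sH$ in $\dC_-$. Hence $\sH$ is the
closed span of the functions $1/(t-\lambda)$, $\lambda\in\dC_-$. Equivalently, it is the closure of the polynomials in $(t-i)/(t+i)$.
If $T$ is self-adjoint, then $\sH$ also contains $1/(t-\lambda)$ for $\lambda\in\dC_+$, so $\sH=L^2(\sigma)$. Conversely, if
$\sH=L^2(\sigma)$, then the maximal symmetric operator $T$ coincides with its extension, the multiplication by $t$.
It remains to apply the Szeg\H o-Kolmogorov-Krein theorem \cite[Section~IV.3]{Garnett}, according to which the polynomials in
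$(t-i)/(t+i)$ are dense in $L^2(\sigma)$ iff~\eqref{szego} fails.
\end{proof}

\begin{example}\label{ex}
Let $d\sigma=dt/(\pi(1+t^2))$, so that $\f(\lambda)=-1/(\lambda+i)$ in $\dC_+$. Take $z_k=iy_k$, where $y_k=(k+2)^q$ and $q\ne0$,
and put $y_{-1}=1$. From~\eqref{alg} we get
\[
\psi_k\equiv iy_{k-1},\qquad a_k=0,\qquad b_k^2=\frac{y_{k-1}}{y_k},\qquad \Lambda=1+\sum_{k=0}^\infty y_k .
\]
The solutions correspond to the functions $(\psi-i)/(\psi+i)$ in the unit ball of $H^\infty$ that vanish on $Z$. So the problem is
indeterminate iff~\eqref{Bl} holds, that is, iff $|q|>1$.
\begin{enumerate}
\item[i)] If $q<-1$, we are in case (II). The operator is self-adjoint, but the problem is indeterminate.
\item[ii)] If $0<|q|\le1$, the problem is determinate, but the operator is not self-adjoint, by Proposition~\ref{unequal}.
\item[iii)] If $q>1$, we are in case (III). Here $w_n>0$ and $D_n$ is purely imaginary, so $\zeta_{n+1}=-\zeta_n$.
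The even and the odd approximants have different limits.
\end{enumerate}
\end{example}

\begin{remark}
Parts i) and ii) contradict the two implications of \cite[Theorem~7.6]{D10}. Two steps of that paper are responsible.
Its formula~(3.11) asserts that $(J_n^{-1}e_0,e_0)\to1$, whereas the limit is $1-1/\Lambda$. Its proof that the deficiency
indices are equal (Proposition~6.1 there) omits the Blaschke factor that relates the points $\lambda$ and $\bar\lambda$.
The statement of \cite[Theorem~8.2]{D10} is correct and is part of case (I).
\end{remark}

\section{Nodes that give convergence for all functions}

In this section the nodes are fixed and $\f$ varies.

\begin{theorem}\label{nodes}
The following properties of $Z$ are equivalent:
\begin{enumerate}
\item[i)] $Z$ is bounded or violates~\eqref{Bl};
\item[ii)] $\{\pi_n\}$ converges for every $\f\in\bR_0$;
\item[iii)] for every $\f\in\bR_0$, the relation $\pi_n\to\f$ implies that~\eqref{NP} is determinate;
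\item[iv)] case {\rm(III)} occurs for no $\f\in\bR_0$.
\end{enumerate}
If {\rm i)} fails, then for every nonempty closed set $F\subset\dT$ there is $\f\in\bR_0$ in case {\rm(III)} for which the set of
limit points of $\{\pi_n\}$ is $\{\f_\zeta:\zeta\in F\}$.
\end{theorem}

We shall turn the phase only at selected nodes. The following lemma makes the selection.

\begin{lemma}\label{select}
Let $Z$ be unbounded and satisfy~\eqref{Bl}. Then there are indices $k_1<k_2<\cdots$ such that
\[
\sum_{j}\frac1{\br{z_{k_j}}}<\infty\qquad\text{and}\qquad \lim_{j\to\infty}\sum_{k_j<k<k_{j+1}}\delta_k\br{z_k}=0 .
\]
\end{lemma}
\begin{proof}
Choose positive $m_k\uparrow\infty$ with $\sum m_k\delta_k<\infty$, and put $h_k=m_k\delta_k\br{z_k}$. Cut $\dZ_+$ into consecutive blocks,
each the shortest one on which $\sum h_k\ge1$. If this process stops, regard the infinite remainder, on which $\sum h_k\le1$, as the
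last block. We select three kinds of indices:
\begin{enumerate}
\item[a)] an infinite set on which $\sum1/\br{z_k}<\infty$;
\item[b)] all $k$ with $h_k\ge1$;
\item[c)] in each finite block $I$, one index at which $\br{z_k}$ is largest.
\end{enumerate}
In b) we have $1/\br{z_k}\le m_k\delta_k$. In c) we have $1/\br{z_k}\le\sum_{l\in I}h_l/\br{z_l}=\sum_{l\in I}m_l\delta_l$.
This proves the first assertion. In every block, the sum of $h_k$ over the unselected indices is less than $2$. A gap between selected
indices meets at most two blocks. So the $j$th sum in the second assertion is at most $4/m_{k_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodes}]
i)$\Rightarrow$iv). If~\eqref{Bl} fails, we are always in case (I). Let $\br{z_n}\le C$ for all $n$, and let the problem be indeterminate,
so that $\sum\e_n<\infty$. By the definition of $\e_n$, we have $1/\beta_n\le C^2\e_n$. Writing $\omega_n=\beta_nz_n-\alpha_n$, we get
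\[
|d_n|=|\beta_n(i-\Re z_n)+\Re\omega_n+i|\le\beta_n\br{z_n}+\br{\omega_n}
=\beta_n\br{z_n}\bigl(1+\sqrt{\e_n/\beta_n}\bigr)\le\beta_n\br{z_n}(1+C\e_n).
\]
By~\eqref{urec}, $u_{n+1}/u_n\ge(1+C\e_n)^{-2}$. Hence $\inf u_n>0$ and $\Lambda=1+\sum1/(\beta_nu_n)<\infty$. This is case (II).

By Theorem~\ref{main}, iv) implies ii) and iii).

Now suppose that i) fails, and let $F$ be given. Take a sequence $\xi_j\in F$ whose set of limit points is $F$. Take $k_j$ from
Lemma~\ref{select}, and choose $L_j\ge1$ with $L_j\to\infty$ and $\sum L_j/\br{z_{k_j}}<\infty$. We prescribe $\alpha_n$ and $\beta_n$ inductively.

If $n$ is not one of the $k_j$, we define them by $\beta_nz_n-\alpha_n=i$. Then $\beta_n=1/\Im z_n$, $\e_n=2\delta_n$ and
$|d_n|=\beta_n|z_n+i|\ge\beta_n\br{z_n}$. By~\eqref{move},
\begin{equation}\label{lazy}
|\zeta_{n+1}-\zeta_n|\le2\delta_n\br{z_n}+8\delta_n\le10\,\delta_n\br{z_n}.
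\end{equation}

Let $n=k_j$. The points $(\alpha+i)/(\alpha-i)$ with $\alpha\in\dR$ and $\br\alpha\le L_j$ are exactly the points of $\dT$ at distance at
least $2/L_j$ from $1$. So we can choose $\alpha_n$ with
\[
\br{\alpha_n}\le L_j,\qquad \Bigl|\zeta_n\frac{\alpha_n+i}{\alpha_n-i}-\xi_j\Bigr|\le\frac2{L_j}.
\]
Put $\beta_n=\br{\alpha_n}/\br{z_n}$. Then $1+|\beta_nz_n-\alpha_n|^2\le4\br{\alpha_n}^2$, so $\e_n\le4\beta_n\le4L_j/\br{z_n}$.
Again $|d_n|\ge\br{\alpha_n}=\beta_n\br{z_n}$. By~\eqref{move},
\begin{equation}\label{jump}
|\zeta_{k_j+1}-\xi_j|\le\frac2{L_j}+\frac{18L_j}{\br{z_{k_j}}}\to0 .
\end{equation}

Altogether, $\sum\e_n<\infty$. By~\eqref{lazy}, \eqref{jump} and Lemma~\ref{select}, the maximum of $|\zeta_n-\xi_j|$ over
$k_j<n\le k_{j+1}$ tends to $0$. So the set of limit points of $\{\zeta_n\}$ is $F$. Further, $u_{n+1}/u_n\le1+\e_n$ for all $n$
by~\eqref{urec}, so $\{u_n\}$ is bounded. Since $\beta_{k_j}\to0$, it follows that $\Lambda=\infty$.

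Let $\f$ be any limit point of $\{\pi_n\}$. By Proposition~\ref{massprop}, $\f\in\bR_0$ and the $\pi_n$ are its Pad\'e approximants.
By Corollary~\ref{denjoy}, we are in case (III) with the required limit set. In particular, iv) fails. If $F$ has two points, ii) fails.
If $F$ has one point, then $\pi_n\to\f$, and iii) fails.
\end{proof}

\section{Functions that give convergence for all nodes}

Now $\f$ is fixed and the nodes vary.

\begin{theorem}\label{measures}
The sequence $\{\pi_n\}$ converges for every $Z$ iff $\supp\sigma$ is bounded above or below. More precisely:
\begin{enumerate}
\item[i)] If $\supp\sigma$ lies in a closed half-line $\Delta$, then for every $Z$ the approximants converge locally uniformly in
$\dC\setminus\Delta$ to $((T_{\rm Fr}-\lambda)^{-1}g,g)$, where $T_{\rm Fr}$ is the Friedrichs extension of $T$.
\item[ii)] If $\supp\sigma$ is unbounded in both directions, then for every nonempty closed set $F\subset\dT$ there are nodes
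$z_k\to\infty$ such that~\eqref{NP} is indeterminate and the set of limit points of $\{\pi_n\}$ is $\{\f_\zeta:\zeta\in F\}$.
\end{enumerate}
\end{theorem}

Part i) rests on the same variational principle as the classical theorem of Stieltjes (cf.~\cite{S98}). For part ii) we need nodes
that turn the phase by a prescribed angle at almost no cost. They are provided by the next lemma. The domains $\Omega_\eta$ in its proof
are those used by Biane~\cite{Bi} in the study of free convolution.

\begin{lemma}\label{turn}
Let $\chi\in\bR$ have slope $0$, and let the support of its measure $\mu$ in~\eqref{Nevrep} be unbounded in both directions.
For $z\in\dC_+$, define $\alpha(z)\in\dR$ and $\beta(z)>0$ by $\chi(z)=\beta(z)z-\alpha(z)$. Then for every real $\alpha_*$, with at most
one exception, there is a sequence of points $z\to\infty$ along which
\[
\alpha(z)=\alpha_*,\qquad \beta(z)\to0,\qquad \frac{1+|\chi(z)|^2}{\beta(z)\br z^2}\to0 .
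\]
\end{lemma}
\begin{proof}
We have $\beta(z)=\int|t-z|^{-2}d\mu(t)$. As $y$ grows, $\beta(x+iy)$ decreases to $0$, locally uniformly in $x$. Hence
$\Omega_\eta=\{z\in\dC_+:\beta(z)<\eta\}$ is connected for every $\eta>0$. We claim that $\alpha(\Omega_\eta)=\dR$.

Suppose that $\beta(x+iy)\le\eta/2$ for all $x>X$ and $y>0$. Then $\Im\chi(x+iy)\le\eta y/2$ there, and the Stieltjes inversion formula gives
$\mu((X,\infty))=0$, contrary to the hypothesis. So there are points $z=x+iy$ with $x\to+\infty$ and $\beta(z)=\eta/2$.
Since $\beta(x+ix)\to0$ by dominated convergence, these points eventually satisfy $y<x$. For every $N$, the Cauchy-Schwarz inequality gives
\[
\Bigl|\frac{\chi(z)-\chi(i)}{z-i}\Bigr|\le\int_{|t|\le N}\frac{d\mu(t)}{|t-z|\,|t-i|}
+\Bigl(\frac\eta2\int_{|t|>N}\frac{d\mu(t)}{1+t^2}\Bigr)^{1/2}.
\]
Letting $x\to\infty$ and then $N\to\infty$, we see that $\chi(z)=o(x)$ along our points. Thus $\alpha(z)=\eta x/2-\Re\chi(z)\to+\infty$.
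In the same way, $\alpha$ is unbounded below on $\Omega_\eta$. The claim follows by continuity.

Choose $z=z(\eta)\in\Omega_\eta$ with $\alpha(z)=\alpha_*$, and let $\eta\to0$. Then $\beta=\beta(z)\to0$, and $z\to\infty$ because
$\beta\ge\int(|t|+|z|)^{-2}d\mu$. Since
\[
\frac{1+|\chi(z)|^2}{\beta\br z^2}\le2\beta+\frac{1+2\alpha_*^2}{\beta|z|^2},
\]
it remains to show that $\beta|z|^2\to\infty$. If $\mu(\dR)=\infty$, this follows from Fatou's lemma. Otherwise
$\chi=c+\int(t-\lambda)^{-1}d\mu$ with a real $c$, and $|\chi(z)-c|^2\le\beta\mu(\dR)\to0$. Thus $\beta z\to\alpha_*+c$, and
$\beta|z|^2\to\infty$ unless $\alpha_*=-c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{measures}]
i) Let $\Delta=[c,\infty)$; the other case is symmetric. By~\eqref{mfun} and~\eqref{forms}, the poles of $\pi_n$ lie in $\Delta$, and for $x<c$
\[
\pi_n(x)=\max_{p\in\cL_n}\bigl\{2\Re(p,g)-((T-x)p,p)\bigr\}.
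\]
So $\pi_n(x)$ increases to the supremum over $p\in\cL$. Since $\cL$ is a form core for $T_{\rm Fr}$, this supremum is
$((T_{\rm Fr}-x)^{-1}g,g)$. As $|\pi_n(\lambda)|\le1/\operatorname{dist}(\lambda,\Delta)$, Vitali's theorem completes the proof.

ii) We first check that, however $z_0,\dots,z_{n-1}$ are chosen, $\chi_n$ satisfies the hypotheses of Lemma~\ref{turn}. Its slope is $0$
by~\eqref{massf}, because $\mass(\f)=1$. Suppose that $\psi_{k+1}$ is holomorphic and real on a half-line. Then $\lambda+\psi_{k+1}$ is strictly
increasing there and has at most one zero. By~\eqref{alg}, $\psi_k$ is holomorphic and real on a smaller half-line. The same argument passes from
$\psi_0$ to $\f$. So if the measure of $\chi_n$ vanished on a half-line, then $\sigma$ would vanish on a half-line too.

Take a sequence $\xi_n\in F$ whose set of limit points is $F$. Suppose that $z_0,\dots,z_{n-1}$ have been chosen. Choose a non-exceptional
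$\alpha_*$ for $\chi_n$ such that $\zeta_n(\alpha_*+i)/(\alpha_*-i)$ is within $2^{-n}$ of $\xi_n$. By Lemma~\ref{turn} and~\eqref{chi}, there is
a node $z_n$ with $|z_n|>1+\max\{1,|z_0|,\dots,|z_{n-1}|\}$ for which $\alpha_n=\alpha_*$, $\beta_n<2^{-n}$ and $\e_n<2^{-n}$.
By~\eqref{move}, $|\zeta_{n+1}-\xi_n|\le7\cdot2^{-n}$. Since $\sum\e_n<\infty$, Corollary~\ref{denjoy} gives the result.
\end{proof}

\section{Recovery from nodes away from the real line}

Markov type theorems assert convergence to $\f$ itself for all nodes in a given region. We now find the exact hypothesis on $\f$ when
the region is a half-plane $\Im z\ge\delta>0$.

A \emph{Hamiltonian} is a measurable function $\cH$ on $(0,\infty)$ whose values are real nonnegative $2\times2$ matrices of trace $1$.
Its \emph{Weyl function} is $m(\lambda)=Y_1(0)/Y_2(0)$, where $Y$ is a nontrivial solution of the canonical system
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix}Y'=-\lambda\cH Y\qquad\text{with}\qquad \int_0^\infty Y^*\cH Y\,dx<\infty .
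\]
An interval is \emph{indivisible} if $\cH$ is a.e.\ equal on it to one projection of rank one. We use the following facts.
\begin{enumerate}
\item[(F1)] By de Branges' theorem \cite[Theorem~5.1]{Rem}, every $m\in\overline\bR$ is the Weyl function of a Hamiltonian, which is unique
up to a null set.
\item[(F2)] Conjugating $\cH$ by a rotation matrix replaces $m$ by its \emph{rotation} $(m\cos\theta-\sin\theta)/(m\sin\theta+\cos\theta)$
\cite[Theorem~3.20]{Rem}.
\item[(F3)] If $m_x$ is the Weyl function of $\cH(x+\cdot)$, then $m(\lambda)=W_x(\lambda,m_x(\lambda))$. Here $W_x(\lambda,\cdot)$ is the M\"obius
map given by the inverse transfer matrix, and it depends only on the restriction of $\cH$ to $(0,x)$.
\end{enumerate}
Put $E=\operatorname{diag}(0,1)$. If $\cH=E$ on $(0,L)$, solving the system gives $m=L\lambda+m_L$. Together with (F1), this shows that
\begin{equation}\label{indiv}
\cH=E\ \text{ a.e.\ on }(0,L)\iff\slope m\ge L .
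\end{equation}
So $\cH$ starts with an indivisible interval iff some rotation of $m$ has positive slope. Equivalently, either $\slope m>0$, or
$m=c+\int(t-\lambda)^{-1}d\mu$ with $c\in\dR$ and a finite measure $\mu$. If no rotation of $m$ has positive slope, the
Julia-Carath\'eodory theorem \cite[Chapter~VI]{Sar} gives
\begin{equation}\label{JC}
\frac{y\,\Im m(iy)}{1+|m(iy)|^2}\to\infty,\quad y\to\infty .
\end{equation}

\begin{theorem}\label{recover}
Let $\cH$ be the Hamiltonian of $\f\in\bR_0$. The following are equivalent:
\begin{enumerate}
\item[i)] $\pi_n\to\f$ for every $Z$ with $\inf_k\Im z_k>0$;
\item[ii)] $\pi_n\to\f$ for every $Z$ on the imaginary axis with $z_k\to\infty$;
\item[iii)] every $x\ge0$ is the left endpoint of an indivisible interval of $\cH$ (not necessarily a maximal one).
\end{enumerate}
If {\rm iii)} fails, there are nodes as in {\rm ii)} for which no subsequence of $\{\pi_n\}$ converges to $\f$.
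\end{theorem}
\begin{proof}
Clearly i) implies ii).

Assume iii), and let $\Im z_k\ge\delta>0$. It suffices to prove that~\eqref{NP} is determinate. We may assume that $z_k\to\infty$, since otherwise
$Z$ accumulates in $\dC_+$. Suppose that $f\ne\f$ is a solution, with Hamiltonian $\tilde\cH$. Let $x<\infty$ be the largest number such that
$\cH=\tilde\cH$ a.e.\ on $(0,x)$. Let $m$ and $\tilde m$ be the Weyl functions of $\cH(x+\cdot)$ and $\tilde\cH(x+\cdot)$. By (F3), they are
different but agree on $Z$. In particular, neither is a constant from $\dR\cup\{\infty\}$.

After a common rotation, iii) and~\eqref{indiv} give $m=L\lambda+m_1$, where $0<L<\infty$ and $\slope m_1=0$. Applying iii) at $x+L$, we get
$m_1=c+\int(t-\lambda)^{-1}d\mu$ with a finite measure $\mu$. Hence $m_1(z)$ and $\Im m(z)/\Im z$ are bounded for $\Im z\ge\delta$.
Since $\tilde m=m$ on $Z$, the function $h=-1/\tilde m\in\bR$ satisfies
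\[
h(z_k)\to0,\qquad \frac{\Im h(z_k)}{\Im z_k}=\frac{\Im m(z_k)}{|m(z_k)|^2\Im z_k}\le\frac C{|z_k|^2}
\]
for some constant $C$. Let $\nu$ be the measure of $h$ in~\eqref{Nevrep}. The last quotient equals $\slope h+\int|t-z_k|^{-2}d\nu$.
Therefore $\slope h=0$, and $\nu(\dR)\le C$ by Fatou's lemma. So $h=c'+\int(t-\lambda)^{-1}d\nu$ with $c'\in\dR$. By the Cauchy-Schwarz
inequality, $|h(z_k)-c'|\le C/|z_k|$, whence $c'=0$. Thus $\slope\tilde m=1/\nu(\dR)>0$. By~\eqref{indiv}, the two Hamiltonians agree on an
interval to the right of $x$. This contradicts the choice of $x$ and proves i).

Now suppose that iii) fails at $x$, and let $m$ be the Weyl function of $\cH(x+\cdot)$. Then $m$ satisfies~\eqref{JC}, has slope $0$, and is not
a real rational function. So we may run the process~\eqref{alg} for $-1/(\lambda+m)\in\bR_0$, that is, with $\psi_0=m$.

In terms of $G=(m-i)/(m+i)$, condition~\eqref{JC} says that $y(1-|G(iy)|)\to\infty$. This property is preserved when $G$ is composed with an
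automorphism of the disc. It is also preserved when $G$ is divided by a Blaschke factor, since the modulus of such a factor at $iy$ is $1-O(1/y)$.
By~\eqref{schwarz}, every $\chi_n$ therefore satisfies~\eqref{JC}. For $z_n=iy$ we have, by~\eqref{chi},
\[
\e_n=\frac{1+|\chi_n(iy)|^2}{\Im\chi_n(iy)}\cdot\frac y{1+y^2}\to0,\quad y\to\infty .
\]
So we can choose successively $z_n=iy_n$ with $1<y_0<y_1<\cdots$, $y_n\to\infty$ and $\e_n<2^{-n}$. By Corollary~\ref{denjoy}, there is a
function $\tilde m\in\bR$, different from $m$, that agrees with $m$ at these nodes.

Replace the part of $\cH$ on $(x,\infty)$ by the shifted Hamiltonian of $\tilde m$. By (F3), the new Weyl function $f\in\bR$ differs from $\f$
and agrees with it at all $z_n$. Since $z_nf(z_n)\to-1$, the function $-1/f$ has slope $1$, and so $f\in\bR_0$.

Finally, consider the approximants to $\f$ for the nodes $z_1,z_2,\dots$, and take $\lambda_0=z_0$. The functions $f$ and $\f$ are different
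solutions with the same value at $\lambda_0$. By Lemma~\ref{interior}, $\f(\lambda_0)$ is interior to $\bK(\lambda_0)$. By~\eqref{bdry}, it is not
a limit point of $\{\pi_n(\lambda_0)\}$.
\end{proof}

\begin{remark}
By Kac's correspondence~\cite{Kac}, all moments of $\sigma$ are finite iff $\cH$ starts with an infinite chain of adjacent maximal indivisible
intervals. The moment problem is determinate iff this chain fills $(0,\infty)$. Thus iii) forces all moments to be finite, and it holds
for every determinate measure, in particular under Carleman's condition. It holds for many indeterminate measures as well: take the chain of
an indeterminate moment problem and continue it by any Hamiltonian that satisfies iii). If the continuation is not a single indivisible
interval, the resulting measure is not N-extremal, so the polynomials are not even dense in $L^2(\sigma)$ (see~\cite{A}). Nevertheless, its
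approximants converge to $\f$ for all nodes with $\inf\Im z_k>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} N.~I.~Akhiezer, \emph{The classical moment problem and some related questions in analysis},
Oliver and Boyd, Edinburgh, 1965.

\bibitem{BKLO} L.~Baratchart, S.~Kupin, V.~Lunot, M.~Olivi, \emph{Multipoint Schur algorithm and orthogonal rational
functions: convergence properties}, arXiv:0812.2050.

\bibitem{BDZh} B.~Beckermann, M.~Derevyagin, A.~Zhedanov, \emph{The linear pencil approach to rational interpolation},
J. Approx. Theory 162 (2010), 1322--1346.

\bibitem{BM} M.~Bello Hern\'andez, J.~M\'{\i}nguez Ceniceros, \emph{Convergence of Fourier-Pad\'e approximants for
Stieltjes functions}, Canad. J. Math. 58 (2006), 249--261.

\bibitem{Berg} C.~Berg, \emph{Markov's theorem revisited}, J. Approx. Theory 78 (1994), 260--275.

\bibitem{Bi} P.~Biane, \emph{On the free convolution with a semi-circular distribution},
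Indiana Univ. Math. J. 46 (1997), 705--718.

\bibitem{Bul} A.~Bultheel, P.~Gonz\'alez-Vera, E.~Hendriksen, O.~Nj{\aa}stad, \emph{Orthogonal rational functions},
Cambridge University Press, 1999.

\bibitem{Den} A.~Denjoy, \emph{Sur une classe de fonctions analytiques}, C. R. Acad. Sci. Paris 188 (1929), 140--142.

\bibitem{D10} M.~Derevyagin, \emph{The Jacobi matrices approach to Nevanlinna-Pick problems}, arXiv:1005.3721.
(Our references and comments concern this preprint.)

\bibitem{DM26} M.~Derevyagin, M.~Meynig, \emph{A remark on Chebyshev rational functions, multipoint Pad\'e approximants
and noise}, arXiv:2606.13965.

\bibitem{DZ09} M.~Derevyagin, A.~Zhedanov, \emph{An operator approach to multipoint Pad\'e approximations},
J. Approx. Theory 157 (2009), 70--88.

\bibitem{Dyu} Yu.~M.~Dyukarev, \emph{The Hamburger criterion for matrix Nevanlinna-Pick interpolation}, arXiv:2608.23004.

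\bibitem{Garnett} J.~B.~Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

\bibitem{GL} A.~A.~Gonchar, G.~L\'opez Lagomasino, \emph{On Markov's theorem for multipoint Pad\'e approximants},
Math. USSR-Sb. 34 (1978), 449--459.

\bibitem{Kac} I.~S.~Kac, \emph{Inclusion of the Hamburger power moment problem in the spectral theory of canonical systems},
Zap. Nauchn. Sem. POMI 262 (1999), 147--171.

\bibitem{Lo} G.~L\'opez Lagomasino, \emph{Conditions for convergence of multipoint Pad\'e approximants for functions of
Stieltjes type}, Math. USSR-Sb. 35 (1979), 363--376.

\bibitem{Nev} R.~Nevanlinna, \emph{\"Uber beschr\"ankte analytische Funktionen}, Ann. Acad. Sci. Fenn. Ser. A 32 (1929), no.~7.

\bibitem{Rem} C.~Remling, \emph{Spectral theory of canonical systems}, De Gruyter, Berlin, 2018.

\bibitem{Sar} D.~Sarason, \emph{Sub-Hardy Hilbert spaces in the unit disk}, Wiley, New York, 1994.

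\bibitem{S98} B.~Simon, \emph{The classical moment problem as a self-adjoint finite difference operator},
Adv. Math. 137 (1998), 82--203.

\bibitem{Sten} W.~Stenger, \emph{On the projection of a selfadjoint operator}, Bull. Amer. Math. Soc. 74 (1968), 369--372.

\end{thebibliography}

\end{document}
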